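\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\tot}{\nabla_{\mathrm{tot}}}
\newcommand{\Fex}{F_{\mathrm{ex}}}

\title{Moment Bounds in Gross--Pitaevskii Dynamics:\\
A Short Proof by Completing Squares}
\author{Claude}
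\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chueng, Zhu and Wang proved that the many-body evolution in the
three-dimensional Gross--Pitaevskii regime propagates the third moment of
a correlated energy, uniformly in the particle number. This bounds the
third moment of the depletion and the sixth moments of collective
observables. We give a short proof of their theorem, with the same energy
and the same $H^6$ condition on the condensate. The quadratically
transformed generator is written as a square plus a term of the size of
the number operator. Its time derivatives are then controlled by a closed
system of two differential equations for the transformed fields. No
commutator series is needed, and the cubic phase is differentiated only
once. The only estimates quoted from earlier work concern the two-body
Neumann problem and the condensate equation. The proof also covers bounded
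potentials and every scattering radius in $(0,1/2)$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and summary}

Let $v$ be a bounded, nonnegative, radial function on $\R^3$ with compact
support. We consider $N$ bosons with Hamiltonian
\[
 H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}W(x_i-x_j),
 \qquad W(x)=N^2v(Nx),
\]
on $\cH_N=L^2_s(\R^{3N})$. A condensate in this system follows the
Gross--Pitaevskii equation \cite{ESY}. For suitable initial states, the
expected number of particles outside the condensate stays bounded
uniformly in $N$ \cite{BS}. Higher moments are harder to control, because
these particles form correlated pairs whose energy is of order $N$.

Chueng, Zhu and Wang \cite[Theorem 1]{CZW} obtained a third-moment bound
by propagating the cube of an energy that contains the correlations.
This paper gives a different and much shorter proof of that result.

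\subsection{Setup and notation}\label{sec:setup}

Fix $\ell\in(0,1/2)$, a normalized $\phi_0\in H^6(\R^3)$ and a compact
interval $I$. We write $X\lesssim Y$ for an inequality with a constant
independent of $N$ and of $t\in I$, and $X\asymp Y$ for a two-sided bound.
The number $N$ is always sufficiently large. Time arguments are usually
omitted. The form of an operator $X$ is $X[\chi,\psi]$, and
$X[\psi]=X[\psi,\psi]$.

\paragraph{The two quoted estimates.}
Let $f_R$ be the Neumann ground state of $-\Delta+v/2$ on the ball of
radius $R$, with eigenvalue $\lambda_R$. Normalize it to one on the
boundary and extend it by one. For large $R$,
\begin{equation}\label{eq:neumann}
 0\le\lambda_R\lesssim R^{-3},\quad 0\le f_R\le1,\quad
 1-f_R(x)\lesssim\frac1{1+|x|},\quad
 |\nabla f_R(x)|\lesssim\frac1{1+|x|^2},
\end{equation}
uniformly in $R$; see \cite[Lemma 4.1]{BS} and \cite[Lemma A.1]{COS}.
Put $f(x)=f_{N\ell}(Nx)$. The modified Gross--Pitaevskii equation
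\[
 i\dot\phi=(-\Delta+U)\phi,\qquad U=NWf*|\phi|^2,
\]
has a global normalized solution $\phi\in C(\R;H^6)$ with initial value
$\phi_0$, and $\|\phi_t\|_{H^6}\lesssim1$ \cite[Proposition A.2]{COS}.
Since $\|NWf\|_1\le\|v\|_1$ and $H^2,H^4$ are algebras, the equation
shows that
\begin{equation}\label{eq:phi}
 \|\phi\|_{C^j(I;H^{6-2j})}\lesssim1,\qquad 0\le j\le3.
\end{equation}

\paragraph{Fields and phases.}
Let $\cF=\bigoplus_n\cH_n$ be the Fock space over $\fh=L^2(\R^3)$, with
fields $a_x,a_x^*$. Set $p=|\phi\rangle\langle\phi|$, $q=1-p$ and
\[
 \alpha=N^{-1/2}a(\phi),\qquad c_x=a_x-\sqrt N\phi(x)\alpha .
\]
Then $[c_x,c_y^*]=q(x,y)$ and $[\alpha,\alpha^*]=1/N$, while $c_x$
commutes with $\alpha$ and $\alpha^*$. We write
$c(u)=\int\overline{u(x)}c_x\dd x$. The number and the energy of the
excitations are $\cN=\int c_x^*c_x\dd x=\dG(q)$ and
\[
 Q=\int\nabla c_x^*\cdot\nabla c_x\dd x
 +\frac12\int W(x-y)c_x^*c_y^*c_yc_x\dd x\dd y+M,\qquad M=\cN+1 .
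\]
The operators $Q$ and $M$ commute. Put $\|\psi\|_Q=\|Q^{1/2}\psi\|$.
On $\cH_N$, the form domain of both $Q$ and $H_N$ is
$H^1=H^1(\R^{3N})\cap\cH_N$.

Define
\[
 \Phi=\phi\otimes\phi,\quad \omega=N(1-f),\quad
 k(x,y)=-\omega(x-y)\Phi(x,y),\quad \eta=(q\otimes q)k .
\]
When $W$, $f$ or $\omega$ multiplies a function of $(x,y)$, its argument
is $x-y$. Regarding $\eta$ as an integral operator, let
\[
 \gamma=\sum_{j\ge0}\frac{(\eta\bar\eta)^j}{(2j)!},\qquad
 \sigma=\sum_{j\ge0}\frac{(\eta\bar\eta)^j\eta}{(2j+1)!},\qquad
 \kappa(x)=\sqrt N\bigl(1-f_{\sqrt N}(Nx)\bigr).
\]
Let $0\le\Theta\le1$ be a time-independent function that vanishes above
$\sqrt N$. With $\widetilde b_x=\alpha^*c_x$, the quadratic phase of
\cite{BS} and the cubic phase of \cite{COS} are
\begin{align*}
 B&=\frac12\int\eta(x,y)\widetilde b_x^*\widetilde b_y^*\dd x\dd y-\hc,\\
 C&=-\Theta(\cN)\int\kappa(x-y)\phi(y)\widetilde b_x^*\widetilde b_y^*
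 \bigl\{\gamma(x,z)\widetilde b_z+\sigma(x,z)\widetilde b_z^*\bigr\}
 \dd x\dd y\dd z-\hc
\end{align*}

\paragraph{Generators.}
The self-adjoint operator
\begin{equation}\label{eq:h}
 h=(-\Delta+U)-q(-\Delta+U)q
 =|i\dot\phi\rangle\langle\phi|+|\phi\rangle\langle i\dot\phi|
 -\langle\phi,i\dot\phi\rangle p
\end{equation}
satisfies $h\phi=i\dot\phi$ and $qhq=0$. By \eqref{eq:phi}, it is
uniformly bounded in $C^1(I;\mathcal B(L^2,H^2))$. The covariant
derivatives of vectors and operators are
\[
 \nabla_t\psi=\dot\psi+i\dG(h)\psi,\qquad
 \nabla_tX=\dot X+i[\dG(h),X].
\]
We subtract the scalar of \cite[Eq.~(4.25)]{BS},
\[
 e_N=\frac N2\int W(N-1-2Nf)|\Phi|^2+\|\nabla_xk\|_2^2
 +\frac12\int W|k|^2+\operatorname{Re}\int NW\overline\Phi k,
\]
and define, on $\cH_N$,
\begin{align*}
 \fG&=e^{-B}\bigl(H_N-\dG(h)-e_N\bigr)e^B-ie^{-B}\nabla_t(e^B),\\
 \fJ&=e^{-C}\fG e^C-ie^{-C}\nabla_t(e^C).
\end{align*}
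Both are self-adjoint, being unitarily equivalent to bounded perturbations
of $H_N$. Given $s\in I$ and $z_N\in\cH_N$, put
\begin{equation}\label{eq:states}
\begin{gathered}
 \Psi(t)=e^{-i(t-s)H_N}e^{B_s}e^{C_s}z_N,\\
 \zeta(t)=e^{i\int_s^te_N}e^{-B_t}\Psi(t),\qquad
 \xi(t)=e^{-C_t}\zeta(t).
\end{gathered}
\end{equation}
The product rule gives $i\nabla_t\zeta=\fG\zeta$ and
$i\nabla_t\xi=\fJ\xi$. Thus $\xi(t)=U_{\rm ex}(t,s)z_N$, where
$U_{\rm ex}$ is the evolution generated by $\fJ$, and
$e^{B_t}e^{C_t}\xi(t)$ is the many-body solution up to a phase.

\paragraph{The excitation representation.}
In \cite{CZW}, these objects are conjugated by the unitary
$\mathcal U_t$ of \cite{LNS}, which removes the particles in $\phi_t$.
It sends $\cN$ to the number operator, $\phi_t^{\otimes N}$ to the vacuum,
and $\widetilde b_x$ to the projected generalized field. To compare the
connections, let $i\dot u_t=h_tu_t$ and $u_0=1$. Then $u_t\phi_0=\phi_t$,
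so $\mathcal U_t=\Gamma(u_t)\mathcal U_0(u_t^*)^{\otimes N}$. Since
$qhq=0$,
\[
 \Gamma(q_t)\,\partial_t(\mathcal U_t\psi)=\mathcal U_t\nabla_t\psi .
\]
The left side is the covariant derivative used in \cite{CZW}. Hence our
$Q,\fG,\fJ$ and $U_{\rm ex}$ correspond exactly to theirs.

\subsection{Exact evolution and moment bounds}

\begin{mainthm}\label{thm:main}
Let $v,\ell,\phi_0,\Theta$ and $I$ be as above. For every sufficiently
large fixed $b$, independent of $N$, one has
$\Fex(t):=\fJ_t+bM_t\asymp Q_t$ on $I$. Let $s\in I$, and let
$z_N\in\cH_N$ be normalized with
\[
 E_{*,N}=\|\Fex(s)^{3/2}z_N\|^2<\infty .
\]
Then the states \eqref{eq:states} satisfy, for all $t\in I$,
\begin{align}
 \|\Fex(t)^{3/2}\xi(t)\|^2+\|M_tQ_t^{1/2}\xi(t)\|^2
 &\lesssim E_{*,N},\label{eq:main1}\\
 \langle\Psi(t),(\cN_t+1)^3\Psi(t)\rangle&\lesssim E_{*,N}.
 \label{eq:main2}
\end{align}
For a bounded self-adjoint $O$ on $\fh$, the observable
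$\mathcal X_O=N^{-1/2}\sum_{j=1}^N(O_j-\langle\phi_t,O\phi_t\rangle)$
satisfies
\begin{equation}\label{eq:main3}
 \langle\Psi(t),\mathcal X_O^6\Psi(t)\rangle\lesssim\|O\|^6E_{*,N}.
\end{equation}
If $\chi_N$ is normalized and $\sup_NQ_s[\chi_N]<\infty$, then the
normalization of $\Fex(s)^{-3/2}\chi_N$ has uniformly bounded $E_{*,N}$.
One may take $\chi_N=\phi_s^{\otimes N}$.
\end{mainthm}
\begin{proof}
Combine Lemma~\ref{lem:compare} and Proposition~\ref{prop:propagate}
as in Section~\ref{sec:physical}.
\end{proof}

For smooth $v$, small $\ell$ and the cutoff of \cite{COS}, this is
\cite[Theorem 1]{CZW}.

\subsection{Relation to earlier work}

Brennecke and Schlein \cite{BS} estimated $\fG$, its first time derivative
and its commutator with $\cN$. Their method expands $e^{-B}(\cdot)e^B$ in
nested commutators and bounds each family of terms. Caraci, Oldenburg and
Schlein \cite{COS} added the cubic phase to obtain a norm approximation.

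To our knowledge, \cite{CZW} contains the only earlier proof of
Theorem~\ref{thm:main}. Its main task is to bound two time derivatives of
$\fJ$. To this end, the termwise estimates of \cite{BS} are rederived on
an $H^2$ neighborhood of the condensate, and the series is differentiated
with Markov's inequality for polynomials on Banach spaces. Three
derivatives of the cubic phase are also required; see
\cite[Sections 2.2, 3.6, 3.7 and 4.1]{CZW}. We keep the idea from that
paper that two form derivatives and a number commutator yield a third
moment. The preparation of initial states and the passage to observables
also follow \cite{CZW}.

The squares used below are known. Brooks \cite{Brooks} expressed the
Hamiltonian through renormalized one- and two-particle fields. The square
in the interaction appears in the work of Nam, Napi\'orkowski, Ricaud and
Triay \cite{NNRT}, following Brietzke, Fournais and Solovej \cite{BFS}.
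Closest to our method is the short proof of the first-moment bound by
Brennecke and Kroschinsky \cite{BK}, recently adapted to anyons by Lee and
Triay \cite{LT}. We use the fields $c$ and $\alpha$ as in \cite{BK}.
There, $e^B$ is replaced by explicit corrections to the observables. The
energy in Theorem~\ref{thm:main} contains $e^B$ itself, so we must control
the exact conjugation and two of its time derivatives. Duhamel formulas
were used in place of such series in the static problem by Hainzl, Schlein
and Triay \cite{HST}.

\subsection{Proof strategy and sources}

The proof rests on the identity
\begin{equation}\label{eq:key}
 \fG=(D+Y)^*(D+Y)+R,\qquad\text{where }D^*D=Q-M .
\end{equation}
Here $Y$ has size $M^{1/2}$ and $R$ has size $M$. Both are built from
finitely many polynomials in the fields, conjugated by $e^{\tau B}$.
Conjugation respects products, so it is enough to differentiate the
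conjugates of $c$ and $\alpha$. These solve a closed system of equations
in $\tau$, and Gronwall's inequality bounds their derivatives.

We then propagate the energy $\fG+bM$, which does not contain the cubic
phase. That phase enters only when this energy is compared with $\Fex$ at
a fixed time. The comparison needs bounds on $C$ and $\nabla_tC$ in the
norm $\|\cdot\|_Q$, and both come from one inequality for creation
operators.

\begin{center}\small
\begin{tabular}{@{}p{0.2\linewidth}p{0.33\linewidth}p{0.39\linewidth}@{}}
\hline
Step & Earlier source & Proved here\\
\hline
Transformed fields & Number bounds for $e^B$ \cite{BS} &
Two derivatives by Gronwall's inequality, Lemma~\ref{lem:fields}\\[3pt]
Squares & Renormalized fields \cite{Brooks,BK,NNRT} &
Their exact conjugation, Lemma~\ref{lem:conj}\\[3pt]
Cubic phase & Energy bounds \cite{COS,CZW} &
One criterion for all terms, Lemma~\ref{lem:cubic}\\[3pt]
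Propagation & Kisy\'nski's theorem \cite{Kis}, applied in \cite{CZW} &
A direct energy identity, Proposition~\ref{prop:propagate}\\
\hline
\end{tabular}
\end{center}
The middle column records origins. None of its results is assumed.

\subsection{Plan of the paper}

Section~\ref{sec:fields} treats the transformed fields, and
Section~\ref{sec:generator} proves \eqref{eq:key}. The cubic phase is
estimated in Section~\ref{sec:cubic}. Section~\ref{sec:moments} completes
the proof, and Section~\ref{sec:discussion} comments on the hypotheses.

\section{Fields under the quadratic transformation}\label{sec:fields}

Call a family with values in a normed space \emph{regular} if it is
bounded in $C^2(I)$ uniformly in $N$. We first collect the regular kernels
and then estimate polynomials in the fields with such kernels.

\subsection{Kernel estimates}

For a function of several points, $\tot$ denotes the sum of the gradients
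in all of them. Since $W(x)\lesssim|x|^{-2}$, Hardy's inequality gives
\begin{equation}\label{eq:hardy}
 \|\sqrt W\,G\|\lesssim\|\nabla_xG\|
\end{equation}
for every Hilbert-space-valued function $G(x,y)$. Put
\[
 g=NWf\Phi,\qquad \widetilde g=g-(\Delta_x+\Delta_y)k .
\]

\begin{lemma}\label{lem:kernels}
The functions
\[
 k,\quad \eta,\quad \dot\eta,\quad \tot\eta,\quad \nabla_x(k-\eta),\quad
 N^{-1/2}\nabla_xk,\quad \widetilde g
\]
are regular in $L^2(\R^6)$. Moreover, $\eta$ is regular in
$L^\infty_xL^2_y$, and the integral operator $\nabla_xk$ is regular in
operator norm.
\end{lemma}
\begin{proof}
The function $\omega$ is supported in $|x|\le\ell$. By the Neumann
equation and its boundary condition,
\[
 2\Delta\omega+NWf=\rho:=2N^3\lambda_{N\ell}f\mathbf1_{|x|\le\ell}
 \quad\text{on }\R^3 .
\]
The bounds \eqref{eq:neumann} give
\[
 \|\omega\|_2+\|\nabla\omega\|_1+\||x|\nabla\omega\|_2
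 +N^{-1/2}\|\nabla\omega\|_2+\|\rho\|_2\lesssim1 .
\]
Use the coordinates $z=x-y$, $X=(x+y)/2$ and the space
$\mathcal Y=L^\infty_zL^2_X$. Multiplication by an $L^2$ function of $z$
maps $\mathcal Y$ into $L^2(\R^6)$. By \eqref{eq:phi} and the embedding
$H^2\subset L^\infty\cap W^{1,4}$, the function $\Phi$ and its spatial
derivatives up to order two are regular in $\mathcal Y$. So is $\dot\Phi$,
since a third time derivative of one factor is needed only in $L^2$.
Finally, $\Phi$ and its time derivatives are even in $z$. The mean value
inequality therefore shows that $|z|^{-1}\nabla_z\Phi$ is regular in
$\mathcal Y$. Hence $k$, $\dot k$, $\tot k=-\omega\tot\Phi$,
$N^{-1/2}\nabla_xk$ and
\[
 \widetilde g=\rho\Phi+4\nabla\omega\cdot\nabla_z\Phi
 +\omega(\Delta_x+\Delta_y)\Phi
\]
are regular in $L^2$.

In $-\nabla_xk=(\nabla\omega)\Phi+\omega\nabla_x\Phi$, the first term is
a convolution by $\nabla\omega\in L^1$ between two multiplications by
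$\phi$. The second is regular in $L^2$. This proves the assertion about
the operator norm.

It remains to insert the projections, which we label by the variable on
which they act. The operators $p$, $\dot p$ and $\nabla\circ p$ are
regular in operator norm, and
\[
 \nabla_x(k-\eta)=\nabla_xp_xq_yk+p_y\nabla_xk .
\]
The last term is the tensor product of $(\nabla_xk)\bar\phi$ and $\phi$,
so it is regular in $L^2$. This gives the remaining $L^2$ assertions.
Both $k$ and $p_xk$ are regular in $L^\infty_xL^2_y$, because $\phi$ is
regular in $L^\infty$. The same then holds for $\eta=q_y(k-p_xk)$.
\end{proof}

\subsection{Number-weight bounds for the transformed fields}

In this subsection and in Section~\ref{sec:generator}, all fields are
compressed to $\cF^{\le N}=\bigoplus_{n\le N}\cH_n$. On this space
$\|\alpha\|\le1$ and $M\le2N$. Normally ordered products are compatible
with the compression. Commutators with $B$, $M$ and $\dG(h)$ can be
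computed by the usual relations, since these operators preserve the total
particle number.

We regard $c$ as the operator $\psi\mapsto(c_x\psi)_x$ with values in
$\fh\otimes\cF$. Its adjoint is $c^*G=\int c_x^*G(x)\dd x$, and
\begin{equation}\label{eq:ccr}
 \|c\psi\|=\|\cN^{1/2}\psi\|,\qquad \|c^*G\|\le\|M^{1/2}G\|.
\end{equation}
A \emph{kernel} is a bounded operator between spaces $\fh^{\otimes j}$,
possibly with a vector index. In particular, an $L^2$ function is a kernel
defined on $\fh^{\otimes0}=\mathbb C$. Every operator acts as the identity
on the variables it does not involve. For example,
\[
 \cN=c^*c,\qquad B=\tfrac12c^*c^*\eta\,\alpha^2-\hc
\]
On kernels, $\nabla_t$ is the ordinary derivative. From
$[\dG(h),a]=-ha$ and $h\phi=i\dot\phi$ we get
\begin{equation}\label{eq:cov}
 \nabla_t\alpha=0,\qquad \nabla_tc=-ihc,\qquad \nabla_tM=0 .
\end{equation}
Thus $\nabla_t$ and $\ad_M=[M,\cdot\,]$ are commuting derivations.

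For a $C^2$ family $X$ of bounded operators, $0\le m\le2$ and
$d\in\{0,1,2\}$, set
\[
 |X|_{m,d}=\sup\bigl\{\|M^r(\nabla_t^j\ad_M^lX)M^{-r-m}\|:
 t\in I,\ j+l\le d,\ -1\le r\le r+m\le1\bigr\}.
\]
We write $X\in S^m$ if $|X|_{m,2}\lesssim1$. These classes increase with
$m$. As long as all orders lie in $[0,2]$,
\begin{equation}\label{eq:rules}
\begin{gathered}
 |X^*|_{m,d}=|X|_{m,d},\qquad
 |XX'|_{m+m',0}\le|X|_{m,0}|X'|_{m',0},\\
 |N^{-1/2}X|_{m-1/2,d}\le\sqrt2\,|X|_{m,d}.
\end{gathered}
\end{equation}
For the product, insert $M^{-r-m}M^{r+m}$ between the factors. For the last
bound, enlarge $[r,r+m-1/2]$ to an interval of length $m$ inside $[-1,1]$
and use $M\le2N$. The Leibniz rule now gives
$S^mS^{m'}\subset S^{m+m'}$. Regular kernels and $\alpha$ belong to $S^0$.
By \eqref{eq:ccr}, \eqref{eq:cov} and $\ad_Mc=-c$, we have $c\in S^{1/2}$.

Consider products of regular kernels, factors $\alpha,\alpha^*$,
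$j\le4$ factors $c,c^*$ and $l\ge0$ factors $N^{-1/2}$. Let $\cP^m$
consist of the finite sums of such products with $j-l\le2m$. The number
of terms and factors is independent of $N$. By \eqref{eq:rules},
$\cP^m\subset S^m$. Write
\[
 \vartheta_\tau(X)=e^{-\tau B}Xe^{\tau B},\qquad\text{so that}\qquad
 \vartheta_\tau(X)=X+\int_0^\tau\vartheta_{\tau'}([X,B])\dd\tau' .
\]

\begin{lemma}\label{lem:fields}
For fixed real $r$ and $|\tau|\le1$, one has
$\|M^re^{\tau B}M^{-r}\|\lesssim1$. If $X\in\cP^m$, then
$\vartheta_\tau(X)\in S^m$, uniformly for $0\le\tau\le1$.
\end{lemma}
\begin{proof}
The operator $B_+=\frac12c^*c^*\eta\alpha^2$ raises $\cN$ by two, and
$\|B_+M^{-1}\|\lesssim1$. Hence
\[
 M^rB_+M^{-r}-B_+=B_+\{(1+2/M)^r-1\}
\]
is uniformly bounded. Taking adjoints with $r$ replaced by $-r$ gives the
same for $B_+^*$. Thus $M^rBM^{-r}$ is a uniformly bounded perturbation of
the anti-self-adjoint operator $B$. This proves the first claim.

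The map $\vartheta_\tau$ fixes kernels and respects products and adjoints.
For the second claim, it therefore suffices to bound
\[
 y_d(\tau)=|\vartheta_\tau(c)|_{1/2,d}+|\vartheta_\tau(\alpha)|_{0,d}
\]
for $d=2$. These functions are bounded at fixed $N$, and the first claim
gives $y_0\lesssim1$. The commutators
\begin{equation}\label{eq:system}
 [c,B]=c^*\eta\,\alpha^2,\qquad
 [\alpha,B]=-N^{-1}\alpha^*\eta^*cc
\end{equation}
yield the closed system
\begin{align*}
 \partial_\tau\vartheta_\tau(c)
 &=\vartheta_\tau(c)^*\,\eta\,\vartheta_\tau(\alpha)^2,\\
 \partial_\tau\vartheta_\tau(\alpha)
 &=-N^{-1}\vartheta_\tau(\alpha)^*\,\eta^*\,
 \vartheta_\tau(c)\vartheta_\tau(c).
\end{align*}
By \eqref{eq:rules}, the right sides have orders $1/2$ and $0$, like the
unknowns. Apply up to $d$ derivations to the system. In each resulting
term, either one transformed field carries $d$ derivations and the other
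two carry none, or all three carry at most $d-1$. Consequently,
\[
 y_d(\tau)\lesssim1+\int_0^\tau
 \bigl(y_0^2y_d+y_{d-1}^3\bigr)\dd\tau',\qquad d=1,2 .
\]
Gronwall's inequality gives first $y_1\lesssim1$ and then $y_2\lesssim1$.
\end{proof}

\section{Squares and time regularity of the generator}
\label{sec:generator}

All singular terms will be contained in the two-component operators
\begin{align*}
 D&=(D_1,D_2)=\bigl(\nabla_xc_x,\ \sqrt{W/2}\,c_xc_y\bigr),\\
 A&=(A_1,A_2)=\Bigl(\int\nabla_xk(x,y)c_y^*\dd y,\ \sqrt{W/2}\,k\Bigr).
\end{align*}
The first components take values in Fock-space-valued $L^2$ functions of
$x$, and the second in such functions of $(x,y)$. We have $Q=D^*D+M$.
Set $Z=A\alpha^2$.

Identities involving $D$ are understood on $H^1$. On each $\cH_n$,
\begin{equation}\label{eq:Bfirst}
 B=\frac1N\sum_{i<j}
 \bigl(|\eta\rangle\langle\Phi|-|\Phi\rangle\langle\eta|\bigr)_{ij}.
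\end{equation}
At fixed $N$, this shows that $B$ and $e^{\tau B}$ are $C^2$ families of
bounded operators on $H^1$.

\subsection{Scattering cancellations}

\begin{lemma}\label{lem:square}
There are $Y_0\in\cP^{1/2}$ and $R_0\in\cP^1$ such that, as forms on
$\cH_N$,
\[
 H_N-\dG(h)-e_N=E^*E+R_0,\qquad E=D-Z+Y_0 .
\]
\end{lemma}
\begin{proof}
Take
\[
 Y_0=\bigl(0,\ \sqrt{NW/2}\,\{\phi(x)c_y+\phi(y)c_x\}\alpha\bigr).
\]
It belongs to $\cP^{1/2}$ because $\|NW\|_1=\|v\|_1$ and $\phi$ is regular
in $L^\infty$. Since $a_x=c_x+\sqrt N\phi(x)\alpha$,
\[
 E_1=D_1-A_1\alpha^2,\qquad
 E_2=\sqrt{W/2}\,\bigl(a_xa_y-Nf\Phi\alpha^2\bigr).
\]
Introduce the regular real scalars
\[
 \mu_1=\langle g,\Phi\rangle=\langle\phi,U\phi\rangle,\qquad
 \mu_2=\langle g,f\Phi\rangle,\qquad \mu_3=N^{-1}\|\nabla_xk\|_2^2,
\]
and let $\mathbb W=\sum_{i<j}W(x_i-x_j)$. By \eqref{eq:h},
$-\Delta-h=q(-\Delta)q-(U-qUq)$. Therefore
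\[
 H_N-\dG(h)=D_1^*D_1+\mathbb W
 -\sqrt N\{\alpha^*c(U\phi)+\hc\}-N\mu_1\alpha^*\alpha .
\]
Expand the two squares. In the first, integrate by parts and use the
symmetry of $k$. In the second, use
$\int g(x,y)\overline{\phi(y)}\dd y=(U\phi)(x)$. The results are
\begin{align*}
 D_1^*D_1&=E_1^*E_1
 -\bigl\{\tfrac12c^*c^*(\Delta_xk+\Delta_yk)\alpha^2+\hc\bigr\}
 -\alpha^{*2}A_1^*A_1\alpha^2,\\
 \mathbb W&=E_2^*E_2
 +\bigl\{\tfrac12c^*c^*g\,\alpha^2
 +\sqrt N\alpha^{*2}\alpha\,c(U\phi)+\hc\bigr\}
 +N(\mu_1-\tfrac12\mu_2)\alpha^{*2}\alpha^2 .
\end{align*}
Combining the three identities, we obtain
\begin{align}
 H_N-\dG(h)-E^*E
 ={}&\bigl\{\tfrac12c^*c^*\widetilde g\,\alpha^2
 +\sqrt N\alpha^*(\alpha^*\alpha-1)c(U\phi)+\hc\bigr\}\notag\\
 &-N\mu_1\alpha^*\alpha+N(\mu_1-\tfrac12\mu_2)\alpha^{*2}\alpha^2
 -\alpha^{*2}A_1^*A_1\alpha^2 .\label{eq:rest}
\end{align}

The pair term lies in $\cP^1$ by Lemma~\ref{lem:kernels}. Below the top
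sector, the commutation relations give
\begin{equation}\label{eq:AA}
\begin{gathered}
 A_1^*A_1=N\mu_3-\|p_y\nabla_xk\|_2^2+c^*Tc,\\
 T(y,y')=\int\nabla_xk(x,y)\cdot\overline{\nabla_xk(x,y')}\dd x .
\end{gathered}
\end{equation}
The operator-norm assertion of that lemma shows that $T$ and
$\|p_y\nabla_xk\|_2^2$ are regular. Next, $N\alpha^*\alpha=N-\cN$ on
$\cH_N$, and $N(\alpha^*\alpha-1)=-M$ on $\cH_{N-1}$. On $\cH_N$ it
follows that
\[
 \sqrt N\alpha^*(\alpha^*\alpha-1)c(U\phi)=-N^{-1/2}\alpha^*Mc(U\phi),
 \qquad N\alpha^{*2}\alpha^2=N-\cN-\alpha^*M\alpha .
\]
The first expression lies in $\cP^1$, since $U\phi$ is regular in $L^2$.
Thus \eqref{eq:rest} equals $-N(\mu_2/2+\mu_3)$ modulo $\cP^1$.

Finally, substitution of $k=-N(1-f)\Phi$ gives
\[
 e_N=N(\tfrac12\mu_2-\mu_1+\mu_3)-\frac N2\int W|\Phi|^2,\qquad
 \langle k,\widetilde g\rangle=N(\mu_2-\mu_1+2\mu_3).
\]
Hence
$e_N+N(\mu_2/2+\mu_3)=\langle k,\widetilde g\rangle-\frac N2\int W|\Phi|^2$,
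which is a regular scalar.
\end{proof}

\subsection{Conjugation of the square}

\begin{lemma}\label{lem:conj}
One has $\vartheta_1(D-Z)-D\in S^{1/2}$.
\end{lemma}
\begin{proof}
Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
 \vartheta_1(D-Z)-D=\int_0^1\vartheta_\tau\bigl([D,B]-Z\bigr)\dd\tau
 +\int_0^1\bigl\{\vartheta_\tau(Z)-\vartheta_1(Z)\bigr\}\dd\tau .
\end{equation}

\textit{The first integral.}
Write $\eta_x=\eta(x,\cdot)$. By \eqref{eq:system}, the components of
$[D,B]-Z$ are
\[
 \int\nabla_x(\eta-k)(x,y)c_y^*\dd y\;\alpha^2,\qquad
 \sqrt{W/2}\,\bigl\{\eta-k+c^*(\eta_x)c_y+c^*(\eta_y)c_x\bigr\}\alpha^2 .
\]
The terms containing $\eta-k$ lie in $\cP^{1/2}$ by
Lemma~\ref{lem:kernels} and \eqref{eq:hardy}. Up to an exchange of
variables, the other two terms have the kernel
\[
 u\longmapsto\sqrt{W(x-y)/2}\;\eta(x,z)u(y).
\]
Its norm is at most $\|W\|_1^{1/2}\|\eta\|_{L^\infty_xL^2_y}$, and it is
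linear in $\eta$. It is therefore $N^{-1/2}$ times a regular kernel. Thus
$[D,B]-Z\in\cP^{1/2}$, and Lemma~\ref{lem:fields} applies.

\textit{The second integral.}
We first check that $N^{-1/2}A\in S^0$. For $A_2$, this follows from
Lemma~\ref{lem:kernels} and \eqref{eq:hardy}. The operator $A_1$ raises
$\cN$ by one, and \eqref{eq:AA} gives
\[
 \|A_1\|^2\le\|\nabla_xk\|_2^2+N\|\nabla_xk\|_{\rm op}^2\lesssim N .
\]
A covariant derivative applies $\partial_t+ih_y$ to the function
$\nabla_xk$ in $A_1$. Both norms on the right retain their bounds after
one or two such operations. This proves the claim.

By \eqref{eq:system} and its adjoint, $[A_2,B]=0$ and
\[
 [A_1,B]=\alpha^{*2}\bigl((\nabla_xk)\circ\bar\eta\bigr)c,\qquad
 \sqrt N[\alpha^2,B]=-N^{-1/2}(\alpha\alpha^*+\alpha^*\alpha)\eta^*cc ,
\]
where $\circ$ is the composition of integral operators. Both expressions
lie in $\cP^{1/2}$. By Duhamel's formula and Lemma~\ref{lem:fields},
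$\vartheta_\tau(A)-A$ and $\sqrt N\{\vartheta_\tau(\alpha^2)-\alpha^2\}$
belong to $S^{1/2}$. Hence
\[
 \vartheta_\tau(Z)-Z=\{\vartheta_\tau(A)-A\}\vartheta_\tau(\alpha^2)
 +(N^{-1/2}A)\sqrt N\{\vartheta_\tau(\alpha^2)-\alpha^2\}\in S^{1/2},
\]
uniformly in $\tau$. This controls the second integral in
\eqref{eq:duhamel}.
\end{proof}

\subsection{Form derivatives}

\begin{proposition}\label{prop:generator}
The identity \eqref{eq:key} holds on $\cH_N$ with $Y\in S^{1/2}$ and
$R\in S^1$. The family $\fG$ is $C^2$ as a form on $H^1$. There is $b_0$,
independent of $N$, such that
\[
 \fG\ge\tfrac12Q-b_0M,\qquad
 |(\nabla_t^j\ad_M^l\fG)[\chi,\psi]|\lesssim\|\chi\|_Q\|\psi\|_Q
 \quad(j+l\le2).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:cov} and $qhq=0$, we have
$\nabla_tB=\frac12c^*c^*\dot\eta\,\alpha^2-\hc\in\cP^1$. Also,
$e^{-B}\nabla_t(e^B)=\int_0^1\vartheta_\tau(\nabla_tB)\dd\tau$.
Lemma~\ref{lem:square} therefore gives \eqref{eq:key} with
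\[
 Y=\vartheta_1(E)-D,\qquad
 R=\vartheta_1(R_0)-i\int_0^1\vartheta_\tau(\nabla_tB)\dd\tau .
\]
Lemmas~\ref{lem:fields} and \ref{lem:conj} place these operators in the
stated classes. The lower bound follows from
$(D+Y)^*(D+Y)\ge\frac12D^*D-Y^*Y$.

For the derivatives, it remains to show that
$\|(\nabla_t^j\ad_M^lD)\psi\|\lesssim\|\psi\|_Q$. The derivation $\ad_M$
multiplies $D_1$ by $-1$ and $D_2$ by $-2$. By \eqref{eq:cov}, each term
of $\nabla_tD$ and $\nabla_t^2D$ has a factor $h$ or $\dot h$ immediately
to the right of $\nabla_x$ or $\sqrt W$. For $h'\in\{h,\dot h\}$,
\[
 \|\nabla\circ h'\|\lesssim1,\qquad
 \|\sqrt W\,h'_x\|\le\|W\|_1^{1/2}\|h'\|_{L^2\to L^\infty}
 \lesssim N^{-1/2}.
\]
These terms are bounded by
$\|M^{1/2}\psi\|+N^{-1/2}\|M\psi\|\lesssim\|\psi\|_Q$.
The Leibniz rule in \eqref{eq:key} finishes the proof.
\end{proof}

\section{Energy bounds for the cubic phase}\label{sec:cubic}

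In this section the fields act on finite-particle vectors in $\cF$,
without compression. For a Fock-space-valued function $G$, the norm
$\|G\|_Q^2=\|DG\|^2+\|M^{1/2}G\|^2$ refers to the Fock factor. The
gradients $\nabla$ and $\tot$ act on the arguments of $G$. Put
$\epsilon=N^{-3/4}$.

\subsection{An inequality for creation operators}

A creation operator normally costs a factor $M^{1/2}$. The next lemma
saves two such factors on the terms with a relative derivative, which are
the large ones for the kernel $\kappa$.

\begin{lemma}\label{lem:creation}
Let $1\le j\le3$, and let $G(x_1,\dots,x_j)$ take values in the subspace
$M\le\nu$. Then
\[
 \|(c^*)^jG\|_Q\lesssim\nu^{j/2}\|G\|_Q+\nu^{(j-1)/2}\|\tot G\|
 +(j-1)\nu^{(j-2)/2}\|\nabla G\| .
\]
\end{lemma}
\begin{proof}
Replace $G$ by the symmetrization of $q^{\otimes j}G$. The left side is
unchanged. The right side grows by at most a constant factor, because
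$[\nabla,q]$ is bounded. By density, we may take $G$ smooth. Let $\nabla_i$
be the gradient in $x_i$. The commutation relations give
\begin{align*}
 \nabla_xc_x(c^*)^jG&=(c^*)^j\nabla_xc_xG
 +j(c^*)^{j-1}(\nabla_1G)(x,\cdot),\\
 c_xc_y(c^*)^jG&=(c^*)^jc_xc_yG
 +j(c^*)^{j-1}\{c_yG(x,\cdot)+c_xG(y,\cdot)\}\\
 &\quad+j(j-1)(c^*)^{j-2}G(x,y,\cdot).
\end{align*}
By \eqref{eq:ccr}, the uncontracted terms and the term with $M^{1/2}$
contribute at most a constant times $\nu^{j/2}\|G\|_Q$. After
multiplication by $\sqrt W$, the single contractions in the second
identity are bounded by $\nu^{(j-1)/2}\|D_1G\|$. Here we apply
\eqref{eq:hardy} in the variable of the remaining annihilator. The same
inequality bounds the double contraction by $\nu^{(j-2)/2}\|\nabla G\|$.

For the contraction in the first identity, write
$\nabla_1=\tot-\sum_{i\ge2}\nabla_i$. The first part contributes
$\nu^{(j-1)/2}\|\tot G\|$. In the part with $\nabla_i$, apply the creation
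operator in $y=x_i$ first. Suppress the other arguments, and let
$\partial$ be a Cartesian derivative in $y$. Then
\[
 \|c^*\partial G\|^2=\|q\,\partial G\|^2
 +\int\langle c_{y'}\partial G(y),c_y\partial G(y')\rangle\dd y\dd y' .
\]
Integration by parts in $y$ and $y'$ turns the integral into
\[
 \int\langle(\partial c)_{y'}G(y),(\partial c)_yG(y')\rangle\dd y\dd y',
\]
which is at most $\|D_1G\|^2$. The remaining $j-2$ creation operators
give the bound $\nu^{(j-2)/2}(\|\nabla G\|+\|G\|_Q)$.
\end{proof}

Let $j+l=3$. Call a kernel $K:\fh^{\otimes l}\to\fh^{\otimes j}$
\emph{admissible} if
\[
 \|K\|+\|\tot K-K\tot\|\lesssim\epsilon,\qquad\text{and}\qquad
 \|K\|_{H^1\to H^1}\lesssim1\ \text{ when }j\ge2 .
\]
On $\fh^{\otimes0}=\mathbb C$, all gradients are zero.

\begin{lemma}\label{lem:cubic}
Let $K$ be admissible, and let $M\psi=\nu\psi$ with $\nu\le2\sqrt N$. Then
\[
 \|(c^*)^jKc^l\psi\|\lesssim\|\psi\|,\qquad
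 \|(c^*)^jKc^l\psi\|_Q\lesssim\|\psi\|_Q .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:ccr} and
$\epsilon\nu^{3/2}\lesssim1$. For the second, let $\|\psi\|_Q=1$. Since
$c$ commutes with $D$,
\[
 \|c^l\psi\|_Q\le\nu^{l/2},\qquad
 \|c^l\psi\|+\|\nabla c^l\psi\|\lesssim\nu^{(l-1)/2}.
\]
Thus $G=Kc^l\psi$ satisfies $\|G\|_Q\lesssim\epsilon\nu^{l/2}$ and
$\|\tot G\|\lesssim\epsilon\nu^{(l-1)/2}$. If $j\ge2$, it also satisfies
$\|\nabla G\|\lesssim\nu^{(l-1)/2}$. The case $j=0$ is now immediate. For
$j\ge1$, Lemma~\ref{lem:creation} gives the bound
$\epsilon\nu^{3/2}+\epsilon\nu^{1/2}+1\lesssim1$.
\end{proof}

\subsection{The phase and its first derivative}

\begin{proposition}\label{prop:cubic}
Fix a real $r$. The operators $C$, $\nabla_tC$, $[M,C]$ and $e^{\tau C}$,
$|\tau|\le1$, are uniformly bounded on $\cH_N$ in each of the norms
$\|M^r\cdot\|$ and $\|M^r\cdot\|_Q$.
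\end{proposition}
\begin{proof}
Define $(JG)(x,y,\cdot)=\kappa(x-y)\phi(y)G(x,\cdot)$. Then
\[
 C=-\Theta(\cN)\bigl\{c^*c^*(J\gamma)c\;\alpha^2\alpha^*
 +c^*c^*c^*(J\sigma)\,\alpha^3\bigr\}-\hc,
\]
where $\gamma$ is an operator on $\fh$ and $\sigma$ is a function of two
points. The function $\kappa$ is supported in $|x|\le N^{-1/2}$, so
\eqref{eq:neumann} gives $\|\kappa\|_2\lesssim\epsilon$ and
$\|\nabla\kappa\|_2\lesssim1$. The total gradient annihilates
$\kappa(x-y)$. Hence
\[
 \|JG\|+\|(\tot J-J\tot)G\|\lesssim\epsilon\|G\|,\qquad
 \|\nabla JG\|\lesssim\|G\|+\epsilon\|\nabla G\| .
\]
The same bounds hold for $\dot J$, since $\phi$ and $\dot\phi$ are both
bounded in $H^4\subset W^{1,\infty}$.

On integral kernels, $\tot$ acts as the derivation $[\nabla,\cdot\,]$.
A gradient in one variable of a product of integral operators falls on an
end factor. Lemma~\ref{lem:kernels} and the defining series therefore give
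\[
 \|\gamma\|+\|[\nabla,\gamma]\|+\|\sigma\|_2+\|\tot\sigma\|_2
 +N^{-1/2}\|\nabla\sigma\|_2\lesssim1,
\]
and likewise for $\dot\gamma,\dot\sigma$. As $\epsilon\sqrt N\le1$, the
kernels $J\gamma$ and $J\sigma$ and their time derivatives are admissible.

By \eqref{eq:cov}, covariant differentiation of $(c^*)^jKc^l$ replaces $K$
by
\[
 \dot K+i(h_1+\dots+h_j)K-iK(h_1+\dots+h_l).
\]
This kernel is again admissible, since $h$ and $[\nabla,h]$ are uniformly
bounded. The adjoint of any of these kernels has at most one output
variable, so it is admissible too.

The factors $\Theta(\cN)$, $\alpha^2\alpha^*$ and $\alpha^3$ commute with
$M$ and $Q$. They have zero covariant derivative and are uniformly bounded
on the sectors involved. Each term changes $\cN$ by a fixed amount of at
most three. The eigenspaces of $\cN$ are orthogonal in all the stated
norms. Lemma~\ref{lem:cubic} thus proves the claim for $C$, $\nabla_tC$
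and $[M,C]$. The exponential series gives it for $e^{\tau C}$.
\end{proof}

\section{Higher moments under the exact evolution}\label{sec:moments}

We first compare $\Fex$ with the energy $F=\fG+bM$ at a fixed time.
We then propagate the third moment of $F$ and return to the many-body
state.

\subsection{Comparison of the energies and weighted coercivity}

\begin{lemma}\label{lem:compare}
For every sufficiently large fixed $b$, one has $F\asymp Q\asymp\Fex$.
The unitary $e^C$ maps $\Dom(\Fex^{3/2})$ onto $\Dom(F^{3/2})$. For $\xi$
in the first domain and $\zeta=e^C\xi$,
\[
 \|M\xi\|_Q\asymp\|M\zeta\|_Q\lesssim\|F^{3/2}\zeta\|
 \asymp\|\Fex^{3/2}\xi\| .
\]
\end{lemma}
\begin{proof}
We have
\[
 \fJ=e^{-C}\fG e^C-i\int_0^1e^{-\tau C}(\nabla_tC)e^{\tau C}\dd\tau .
\]
Propositions~\ref{prop:generator} and \ref{prop:cubic} give
$\pm\fJ\lesssim Q$ and $\fJ\ge\delta Q-b_1M$, with $\delta>0$ and $b_1$
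independent of $N$. Any $b\ge\max(b_0,b_1)$ gives the form comparisons.

Next, $\Fex=e^{-C}Fe^C+\Xi$, where
\[
 \Xi=-\int_0^1e^{-\tau C}\bigl(i\nabla_tC+b[M,C]\bigr)e^{\tau C}\dd\tau .
\]
The operators $\Xi$ and $e^{\pm C}$ are uniformly bounded in both
$\|\cdot\|$ and $\|\cdot\|_Q$. For a self-adjoint $H\asymp Q$, the domain
of $H^{3/2}$ consists of the $\psi\in\Dom(H)$ with $H\psi\in H^1$. On this
domain,
\[
 \|H^{3/2}\psi\|\asymp\|H\psi\|_Q+\|\psi\|_Q .
\]
Taking $H=F$ and $H=\Fex$ proves the domain assertion and the last
equivalence. The first equivalence is part of
Proposition~\ref{prop:cubic}.

At fixed $N$, the operator $M$ preserves $H^1$. Commuting it through $F$
and using $M\le Q$, we find
\begin{align*}
 \|M\zeta\|_Q^2\lesssim F[M\zeta]
 &=\langle M^{3/2}\zeta,M^{1/2}F\zeta\rangle
 -(\ad_M\fG)[M\zeta,\zeta]\\
 &\lesssim\|M\zeta\|_Q\bigl(\|F\zeta\|_Q+\|\zeta\|_Q\bigr).
\end{align*}
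This is the middle inequality.
\end{proof}

\subsection{Propagation of the third moment}

\begin{proposition}\label{prop:propagate}
Let $\zeta(t)$ be given by \eqref{eq:states}. If
$\zeta(s)\in\Dom(F_s^{3/2})$, then $\zeta(t)\in\Dom(F_t^{3/2})$ and
\[
 \|F_t^{3/2}\zeta(t)\|\lesssim\|F_s^{3/2}\zeta(s)\|,\qquad t\in I .
\]
\end{proposition}
\begin{proof}
\textit{Reduction to smooth trajectories.}
At fixed $N$, the operator $e^BFe^{-B}-H_N$ is bounded on $\cH_N$ and on
$H^1$, by \eqref{eq:Bfirst}. Hence $e^B$ maps $\Dom(F^{3/2})$ onto
$\Dom(H_N^{3/2})$, with equivalent graph norms. The latter domain is
invariant under $e^{-itH_N}$, and $\Dom(H_N^3)$ is dense in it. It is
therefore enough to prove the estimate for $\Psi(s)\in\Dom(H_N^3)$. The
density argument does not change its constant. For such data,
$\zeta\in C^2(I;H^1)$.

Let $\Lambda_t$ be the unitary solution of
$\dot\Lambda=i\Lambda(\dG(h)-bM)$ with $\Lambda_s=1$. It and its inverse
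are $C^2$ families on $H^1$. Put $u=\Lambda\zeta$ and
$H=\Lambda F\Lambda^*$. Then $u\in C^2(I;H^1)$ and
\[
 i\dot u=Hu,\qquad
 \partial_t^jH=\Lambda\bigl\{(\nabla_t-ib\ad_M)^jF\bigr\}\Lambda^* .
\]
By Proposition~\ref{prop:generator}, there is $L$, independent of $N$,
such that
\begin{equation}\label{eq:Hdot}
 |\dot H[\chi,\psi]|+|\ddot H[\chi,\psi]|
 \le L\,H[\chi]^{1/2}H[\psi]^{1/2}.
\end{equation}

\textit{The energy identity.}
Pair $i\dot u=Hu$ with $\dot u$, and pair its derivative
$i\ddot u=H\dot u+\dot Hu$ with $\ddot u$. Taking real parts gives
\[
 \operatorname{Re}H[\dot u,u]=0,\qquad
 \operatorname{Re}\bigl\{H[\ddot u,\dot u]+\dot H[\ddot u,u]\bigr\}=0 .
\]
Consequently, the modified energy
\[
 \mathcal E=H[\dot u]+2\operatorname{Re}\dot H[\dot u,u]+(2L^2+1)H[u]
\]
satisfies
\[
 \dot{\mathcal E}=3\dot H[\dot u]+2\operatorname{Re}\ddot H[\dot u,u]
 +(2L^2+1)\dot H[u].
\]
By \eqref{eq:Hdot}, $\mathcal E\asymp H[\dot u]+H[u]$ and
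$|\dot{\mathcal E}|\lesssim\mathcal E$. Since
$H[\dot u]=\|F^{3/2}\zeta\|^2$ and $F\ge1/2$, we have
$\mathcal E\asymp\|F^{3/2}\zeta\|^2$. Gronwall's inequality, in either
time direction, proves the claim.
\end{proof}

\subsection{Physical observables and initial states}\label{sec:physical}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:compare} gives $\Fex\asymp Q$. Apply that lemma at times
$s$ and $t$, and Proposition~\ref{prop:propagate} in between. This gives
\[
 \|\Fex(t)^{3/2}\xi(t)\|+\|M\xi(t)\|_Q+\|M\zeta(t)\|_Q
 \lesssim E_{*,N}^{1/2},
\]
which contains \eqref{eq:main1}. The first assertion of
Lemma~\ref{lem:fields} gives
\[
 \|M^{3/2}\Psi(t)\|\lesssim\|M^{3/2}\zeta(t)\|\le\|M\zeta(t)\|_Q ,
\]
which proves \eqref{eq:main2}.

In terms of the fields,
\[
 \mathcal X_O=c^*(O\phi)\alpha+\alpha^*c(O\phi)
 +N^{-1/2}c^*\bigl(O-\langle\phi,O\phi\rangle\bigr)c .
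\]
The three terms change $\cN$ by $1$, $-1$ and $0$. On the subspace
$\cN=n\le N$, each has norm at most $2\|O\|\sqrt{n+1}$. Expanding the cube
therefore gives
$\|\mathcal X_O^3\Psi\|\lesssim\|O\|^3\|M^{3/2}\Psi\|$. Together with
\eqref{eq:main2}, this proves \eqref{eq:main3}.

Finally, let $z_N$ be the normalization of $\Fex(s)^{-3/2}\chi_N$.
Jensen's inequality for the spectral measure of $\chi_N$ gives
\[
 E_{*,N}=\langle\chi_N,\Fex(s)^{-3}\chi_N\rangle^{-1}
 \le\bigl(\Fex(s)[\chi_N]\bigr)^3\lesssim\bigl(Q_s[\chi_N]\bigr)^3 .
\]
For the product state, $Q_s[\phi_s^{\otimes N}]=1$.
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

In \cite{BS,CZW}, a small scattering radius makes the commutator series
converge. Lemma~\ref{lem:fields} needs only a bound on $\eta$, which is
why every $\ell\in(0,1/2)$ is allowed here. No derivative of $v$ or of the
cutoff $\Theta$ enters the proof. The condition $\phi_0\in H^6$ is used
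only through \eqref{eq:phi}.

We have not treated the microscopic energy distribution or the finite
cubic approximation, which are separate results of \cite{CZW}. The
argument also leaves open whether low-energy states of a trapped gas
satisfy the initial third-moment condition.

\end{document}
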